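\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}
\def\bcp{\mathbb C\mathbb P}
\def\kt{\mathfrak t}
\def\bfH{\mathbf H}
\def\bfG{\mathbf G}
\def\del{\partial}

\begin{document}

\title[K\"ahler--Ricci solitons with Hamiltonian $2$--form]{K\"ahler--Ricci Solitons with Hamiltonian $2$--form in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
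We give a closed formula for the K\"ahler--Ricci soliton of every weighted projective space, and show that it admits a Hamiltonian $2$--form whose order is one less than the number of distinct weights. Conversely, we classify the compact non-Einstein K\"ahler--Ricci soliton orbifolds with a Hamiltonian $2$--form of order at least $2$. Up to finite coverings, they are weighted projective spaces or belong to a family of fibrations defined by a single polynomial. This family first appears in complex dimension $3$.
\end{abstract}

\maketitle

\section{The soliton problem on weighted projective spaces}

In this paper a \emph{K\"ahler--Ricci soliton} is a compact connected effective K\"ahler orbifold $(M,g,J,\omega)$, of complex dimension $n\geq2$, whose Ricci form satisfies
\begin{equation}\label{KRS}
\rho-\lambda\omega=\tfrac12dd^ch
\end{equation}
for a number $\lambda>0$ and a function $h$ such that $J\grad h$ is a Killing field. The metric is Einstein exactly when $h$ is constant.

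Every toric Fano orbifold carries a soliton, by Wang--Zhu and Shi--Zhu \cite{WZ,SZ}. It is unique up to scale and automorphisms \cite{TZ,BWN}; see \cite{Do,Le} for arbitrary monotone labelled polytopes. These theorems give no formula for the metric. The classical explicit solitons \cite{Ko,Cao,DW,H2FIV} come from Calabi's ansatz, that is, from a Hamiltonian $2$--form of order $1$ in the sense of \cite{H2FI,H2FII}. Forms of higher order were used by Apostolov--Cifarelli \cite{AC} and Cifarelli \cite{Ci} to construct solitons on non-compact manifolds.

In the compact case the closest work is that of Legendre and T{\o}nnesen-Friedman \cite{LTF}. They proved that the soliton of a weighted projective \emph{plane} is Fubini--Study, Calabi or orthotoric, according as the weights take one, two or three values. They raised the question of higher dimensions, where their intersection argument for two graphs has no evident analogue and where repeated weights produce many cases. Our main theorem settles it.

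\begin{theorem}\label{theoWPS}
Let $k_0,\dots,k_n$ be positive integers without common factor, taking exactly $\ell+1$ distinct values. The K\"ahler--Ricci soliton of $\bcp^n_{(k_0,\dots,k_n)}$ admits a Hamiltonian $2$--form of order $\ell$, and is given up to scale by formula \eqref{closed} below. In particular, it is orthotoric when the weights are pairwise distinct. Its curvature operator is positive definite on real $(1,1)$--forms.
\end{theorem}

He and Sun \cite{HS} showed by a deformation argument that these solitons have positive bisectional curvature. Here positivity is read off from an explicit curvature tensor. The formula makes sense for real weights, so it also describes the Sasaki--Ricci solitons on spheres whose existence is due to Futaki--Ono--Wang \cite{FOW}. The case of $S^5$ is \cite[Theorem~1.2]{LTF}.

\begin{theorem}\label{theoSphere}
The toric Sasaki--Ricci soliton on $S^{2n+1}$ whose Reeb field has weights $k_0,\dots,k_n\in\bR_{>0}$ has transversal metric \eqref{closed}, up to homothety. It admits a transversal Hamiltonian $2$--form whose order is the number of distinct weights minus one.
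\end{theorem}

For $n=2$ there is a converse: an orthotoric soliton orbifold whose moment polytope is a quadrilateral is Einstein \cite[Proposition~1.6]{LTF}. One might therefore expect weighted projective spaces to be the only non-Einstein solitons with a Hamiltonian $2$--form of order $\ell\geq2$. This is true for $\ell=n$ and false for every other $\ell$, and we determine the exceptions. A metric with a Hamiltonian $2$--form of order $\ell$ involves $\ell$ functions $F_1,\dots,F_\ell$ of one variable, see \eqref{local}. We call it of \emph{polynomial type} if these are all equal to one polynomial of degree $n$. No toric assumption is made in the next theorem.

\begin{theorem}\label{theoConverse}
Let $M$ be a non-Einstein K\"ahler--Ricci soliton with a Hamiltonian $2$--form of order $\ell\geq2$. Then exactly one of the following holds.
\begin{enumerate}
\item $M$ is a finite quotient of a soliton of Theorem~\ref{theoWPS} with $\ell+1$ distinct weights.
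\item $M$ is of polynomial type.
\end{enumerate}
The second case occurs for every pair $2\leq\ell<n$, and never for $\ell=n$. In neither case is $M$ a smooth manifold.
\end{theorem}

\subsection{Technical introduction}

Let $\Sigma_m=\{x\in\bR^{m+1}_{\geq0}\mid\sum x_i=1\}$. For $y\in\bR^{m+1}$, the divided difference of the exponential function at the nodes $y_0,\dots,y_m$ is
\begin{equation}\label{defE}
E(y)=\frac1{2\pi\sqrt{-1}}\oint\frac{e^z\,dz}{\prod_i(z-y_i)}=\int_{\Sigma_m}e^{\langle y,x\rangle}\,dx_1\cdots dx_m ,
\end{equation}
where the contour encloses all nodes. We use the same letter for any number of nodes. Thus $E(y,s,t)$ has the $m+3$ nodes $y_0,\dots,y_m,s,t$.

The weighted projective space $\bcp^n_{(k_0,\dots,k_n)}$ corresponds to the simplex $\Sigma_n$ labelled by the defining functions $x_i/k_i$. Its torus has Lie algebra $\kt=\bR^{n+1}/\bR(1,\dots,1)$. A toric K\"ahler metric is determined by the inner products $\bfH_x$ which it induces on $\kt$.

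\begin{theorem}\label{theoFormula}
Let $k\in\bR^{n+1}_{>0}$ and $\lambda=\sum k_i$. There is a unique $b\in\bR^{n+1}$ such that
\begin{equation}\label{eqb}
\frac{\del E}{\del b_i}(b)=2k_i,\qquad i=0,\dots,n,
\end{equation}
and $b_i=b_j$ if and only if $k_i=k_j$. For $x\in\Sigma_n$, let $\xi=(\xi_1,\dots,\xi_n)$ be the roots of $p_x(t)=\sum_ix_i\prod_{j\neq i}(t-b_j)$. Then
\begin{equation}\label{closed}
\bfH_x(v,v)=\sum_{i<j}x_ix_j\,E(\xi,b_i,b_j)\,(v_i-v_j)^2
\end{equation}
is the inverse Hessian of a symplectic potential of the labelled simplex. The associated metric satisfies \eqref{KRS} with $h=\langle b,x\rangle$, and has a Hamiltonian $2$--form with eigenvalues $\xi_1,\dots,\xi_n$.
\end{theorem}

By \eqref{defE}, the formula depends on the roots only through the polynomial $p_x$. The soliton vector $b$ is the only implicit ingredient, as it already is for $n=2$. The exceptional solitons of Theorem~\ref{theoConverse} are described as follows.

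\begin{proposition}\label{propPoly}
Up to finite coverings, the non-Einstein solitons of polynomial type and order $\ell\geq2$ are exactly the orbifolds constructed in Proposition~\ref{propModel} from
\begin{itemize}
\item[-] rational numbers $\alpha_1<\beta_1\leq\alpha_2<\dots\leq\alpha_\ell<\beta_\ell$;
\item[-] a real number $a\neq0$ and a real polynomial $P$ of degree $n$, vanishing at all $\alpha_j,\beta_j$, with $P'-aP=-2\lambda\,p_c\,q$, where $q\in\bQ[t]$ is monic of degree $\ell$ and $p_c$ is monic with all its roots in $\bQ\setminus\bigcup_j(\alpha_j,\beta_j)$;
\item[-] for each root of $p_c$ other than the $\alpha_j,\beta_j$, a compact K\"ahler--Einstein Fano orbifold whose dimension is the multiplicity of that root.
\end{itemize}
\end{proposition}

For instance, $P=t^3-t$, $a=11/6$ and $p_c=t-2$ give a three-dimensional soliton fibred over $\bcp^1$.

Section~\ref{sectBG} collects the background, and Section~\ref{sectODE} reduces \eqref{KRS} to ODEs. Section~\ref{sectCompact} derives the boundary conditions imposed by compactness. In Section~\ref{sectRat} we show that these conditions are defined over $\bQ$ unless $M$ is covered by a weighted projective space. A transcendence argument then gives Theorem~\ref{theoConverse} and Proposition~\ref{propPoly}. Theorems~\ref{theoFormula} and~\ref{theoWPS} are proved in Section~\ref{sectWPS}, using only Sections~\ref{sectBG} and~\ref{sectODE}. Theorem~\ref{theoSphere} is proved in Section~\ref{sectSasaki}.

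\section{Background on toric metrics and Hamiltonian $2$--forms}\label{sectBG}

\subsection{Toric metrics}
Let $\Delta\subset\kt^*$ be a compact simple polytope with defining affine functions $L_i$ and normals $u_i=dL_i$. When the $u_i$ lie in a lattice, these data define a compact symplectic toric orbifold \cite{LT}. Its compatible toric K\"ahler metrics are given over the interior of $\Delta$, in action-angle coordinates, by
\[
g=\langle dx,\bfG,dx\rangle+\langle dt,\bfH,dt\rangle,\qquad\bfH=\bfG^{-1},
\]
where $\bfG$ is the Hessian of a \emph{symplectic potential}. They all define the same complex orbifold \cite{Ab}. We use the following characterization, which does not involve the lattice.

\begin{proposition}[{\cite[Proposition~1]{H2FII}}]\label{propBC}
The inverse Hessian $\bfH$ of a strictly convex function on the interior of $\Delta$ comes from a symplectic potential if and only if
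\begin{itemize}
\item[-] $\bfH$ extends smoothly to $\Delta$;
\item[-] $\bfH(u_i,\cdot)=0$ and $d\bfH(u_i,u_i)=2u_i$ along each facet $L_i=0$;
\item[-] on the interior of each face, $\bfH$ is positive definite on the quotient of $\kt$ by the normals to that face.
\end{itemize}
\end{proposition}

\subsection{Hamiltonian $2$--forms}
A real $(1,1)$--form $\phi$ is \emph{Hamiltonian} if, for every vector $X$,
\begin{equation}\label{ham}
\nabla_X\phi=\tfrac12\bigl(d\tr\phi\wedge JX^\flat-d^c\tr\phi\wedge X^\flat\bigr).
\end{equation}
Its characteristic polynomial with respect to $\omega$ factors as $p_c(t)p(t)$, where $p_c(t)=\prod_\eta(t-\eta)^{d_\eta}$ collects the constant eigenvalues and
\[
p(t)=\prod_{j=1}^\ell(t-\xi_j)=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r},\qquad\xi_1\leq\dots\leq\xi_\ell .
\]
The integer $\ell$ is the \emph{order} of $\phi$, and the metric is \emph{orthotoric} if $\ell=n$. Replacing $\phi$ by $c\phi+c'\omega$ with $c\neq0$ changes the variable $t$ affinely. Put $D_j=\prod_{k\neq j}(\xi_j-\xi_k)$.

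\begin{theorem}[{\cite{H2FI}, see also \cite[Theorem~1]{H2FII}}]\label{theoACG}
The fields $K_r=J\grad\sigma_r$, $1\leq r\leq\ell$, are commuting Killing fields. They are linearly independent on a connected dense open set $M^0$. On $M^0$ the $\xi_j$ are smooth, functionally independent and distinct, and locally
\begin{equation}\label{local}
\begin{split}
g&=\sum_\eta p(\eta)g_\eta+\sum_j\frac{D_j}{\Theta_j(\xi_j)}\bigl(d\xi_j^2+(Jd\xi_j)^2\bigr),\qquad
Jd\xi_j=\frac{\Theta_j(\xi_j)}{D_j}\sum_r\frac{\del\sigma_r}{\del\xi_j}\theta_r,\\
\omega&=\sum_\eta p(\eta)\omega_\eta+\sum_rd\sigma_r\wedge\theta_r,\qquad
d\theta_r=\sum_\eta(-1)^r\eta^{\ell-r}\omega_\eta .
\end{split}
\end{equation}
Here $\Theta_j=F_j/p_c$ for functions $F_j$ of one variable, $\theta_r(K_s)=\delta_{rs}$, and the $(g_\eta,\omega_\eta)$ are positive or negative definite K\"ahler metrics, of complex dimension $d_\eta$, on the factors of a local product $S$. The Ricci form is
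\begin{equation}\label{ricci}
\rho=\sum_\eta\rho_\eta-\tfrac12dd^c\sum_j\log|F_j(\xi_j)| .
\end{equation}
Conversely, every Riemannian metric \eqref{local} is K\"ahler and has a Hamiltonian $2$--form with eigenvalue $\xi_j$ on the span of $d\xi_j,Jd\xi_j$ and eigenvalue $\eta$ along $g_\eta$.
\end{theorem}

No completeness is assumed in this theorem, so it applies to orbifolds through their uniformizing charts.

\begin{rem}\label{remExt}
Suppose that $g$ is smooth, that $\phi$ is bounded and solves \eqref{ham} away from finitely many submanifolds of real codimension at least $2$, and that $\tr\phi$ extends smoothly. By \eqref{ham}, the first derivatives of $\phi$ are affine in $\phi$ with smooth coefficients. Hence $\phi$ extends as a Lipschitz form, and then as a smooth one.
\end{rem}

\subsection{Divided differences}
We refer to \cite{dB}. The second equality in \eqref{defE} is the Hermite--Genocchi formula. It shows that $E$ is positive, that its Hessian is positive definite with positive entries, and that $E(y_0+s,\dots,y_m+s)=e^sE(y)$. We have
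\begin{equation}\label{idE}
\del_iE(y)=E(y,y_i),\qquad\sum_i\del_iE=E,\qquad E(y,s)-E(y,t)=(s-t)E(y,s,t).
\end{equation}
In particular $E(y,t)$ is strictly increasing in $t$. Let $P_y$ be the polynomial of degree at most $m$ interpolating $e^t$ at $y_0,\dots,y_m$, with multiplicities. Its coefficient of $t^m$ is $E(y)$, and
\begin{equation}\label{remainder}
e^t-P_y(t)=E(y,t)\prod_i(t-y_i).
\end{equation}

\section{Reduction to ordinary differential equations}\label{sectODE}

In this section we work locally with a metric \eqref{local} of order $\ell\geq1$. For a polynomial $\nu$ of degree at most $\ell$, put
\[
v_\nu=\sum_j\int^{\xi_j}\frac{\nu(t)}{\Theta_j(t)}\,dt .
\]
We recall the computation of $dd^cv_\nu$ from \cite{H2FI}. Let $\nu_0$ be the coefficient of $t^\ell$ in $\nu$, and write $\nu-\nu_0p=\sum_{r\geq1}(-1)^{r-1}c_rt^{\ell-r}$. Then $c_r-\nu_0\sigma_r$ is constant. Lagrange interpolation at the $\xi_j$ gives the first of the following identities, and differentiating it gives the second:
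\begin{equation}\label{ddc}
d^cv_\nu=\sum_rc_r\theta_r,\qquad dd^cv_\nu=\nu_0\omega-\sum_\eta\nu(\eta)\omega_\eta .
\end{equation}

The first half of the next proposition is known \cite{LTF,AC,Ci}. For the classification we also need the second half, which says that no other soliton field is possible.

\begin{proposition}\label{propODE}
Suppose that, for some $a\in\bR$ and some monic polynomial $q$ of degree $\ell$,
\begin{equation}\label{ODE}
F_j'-aF_j=-2\lambda\,p_c\,q\quad\text{for all }j,\qquad\rho_\eta=\lambda q(\eta)\omega_\eta\quad\text{for all }\eta .
\end{equation}
Then \eqref{KRS} holds with $h=-a\sigma_1$. Conversely, suppose that \eqref{KRS} holds with a Killing potential $h$ which is invariant under the $K_r$. Then \eqref{ODE} holds for some $a$ and $q$, and $h+a\sigma_1$ is constant.
\end{proposition}

\begin{proof}
Under \eqref{ODE} we have $-\frac12\sum\log|F_j|=-\frac a2\sigma_1+\lambda v_q$ up to a constant. So \eqref{KRS} follows from \eqref{ricci} and \eqref{ddc}.

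For the converse, put $u=\frac12h+\frac12\sum\log|F_j|+\lambda v_{t^\ell}$. Then
\begin{equation}\label{ddcu}
dd^cu=\sum_\eta(\rho_\eta-\lambda\eta^\ell\omega_\eta).
\end{equation}
Contracting with $K_r$ shows that $d^cu(K_r)=du(\grad\sigma_r)$ is constant. By \eqref{ddc} there is a polynomial $\nu$ of degree less than $\ell$ such that $u-v_\nu$ is a function on $S$. Thus $h=h_S+\sum h_j(\xi_j)$ with $h_S$ a function on $S$, and
\[
\grad h=\sum_\eta\frac1{p(\eta)}Y_\eta+\sum_r\frac{\del h}{\del\sigma_r}\grad\sigma_r ,
\]
where $Y_\eta$ is the horizontal lift of the $g_\eta$--gradient of $h_S$. The field $\grad h$ is holomorphic and commutes with $K_s$, hence with $\grad\sigma_s$. The fields $Y_\eta$ and $\grad\sigma_r$ also commute with $\grad\sigma_s$. Since $p(\eta)$ is a non-constant function of $\sigma$, it follows that $Y_\eta=0$ and that the $\del h/\del\sigma_r$ are constant.

So $h$ is affine in $\sigma$. As $\del^2h/\del\xi_j\del\xi_k=0$ for $j\neq k$, only $\sigma_1$ occurs, say with coefficient $-a$. Now $u-v_\nu$ is constant. Differentiating in $\xi_j$ gives the first equation of \eqref{ODE} with $q=t^\ell-\nu/\lambda$. Comparing \eqref{ddcu} with \eqref{ddc} gives the second.
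\end{proof}

\section{The compact case}\label{sectCompact}

\begin{definition}
A \emph{datum} of order $\ell\geq1$ and dimension $n$ consists of intervals $I_j=(\alpha_j,\beta_j)$ with $\alpha_1<\beta_1\leq\alpha_2<\dots\leq\alpha_\ell<\beta_\ell$, a real number $a$, a monic real polynomial $q$ of degree $\ell$, and a polynomial $p_c=\prod(t-\eta)^{d_\eta}$ of degree $n-\ell$ with real roots outside $\bigcup I_j$, such that
\begin{equation}\label{integrals}
\int_{I_j}e^{-at}p_c(t)q(t)\,dt=0,\qquad j=1,\dots,\ell .
\end{equation}
We write $\Gamma_0$ for the set of endpoints, $\Gamma_1$ for the set of roots of $p_c$ outside $\Gamma_0$, and $\Gamma=\Gamma_0\cup\Gamma_1$. We put $d_\gamma=0$ if $p_c(\gamma)\neq0$.
\end{definition}

Consider a datum. By \eqref{integrals}, $q$ has a root $\zeta_j$ in each $I_j$. These roots are therefore simple, and there are no others. The function
\begin{equation}\label{Fj}
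F_j(t)=-2\lambda e^{at}\int_{\alpha_j}^te^{-as}p_c(s)q(s)\,ds
\end{equation}
solves the ODE in \eqref{ODE}. It has no zero in $I_j$, and it vanishes to order exactly $d_\gamma+1$ at each endpoint $\gamma$ of $I_j$. If $\beta_j=\alpha_{j+1}$ then $F_j=F_{j+1}$. Hence the quotients $F_j/p_c$ define a single function $\Theta$, holomorphic near $\bigcup\bar I_j$. It has the sign $(-1)^{\ell-j}$ of $D_j$ on $I_j$, and
\begin{equation}\label{Theta}
\Theta(\gamma)=0,\qquad(d_\gamma+1)\Theta'(\gamma)=-2\lambda q(\gamma)\neq0\qquad(\gamma\in\Gamma_0).
\end{equation}

Identify $\sigma\in\bR^\ell$ with the monic polynomial $p$, and define the affine functions
\[
L_\gamma=\frac{p(\gamma)}{\lambda q(\gamma)},\qquad\gamma\in\Gamma .
\]
The $L_\gamma$ with $\gamma\in\Gamma_0$ are all positive exactly when $p$ has a root in each $I_j$. So the image of $\prod\bar I_j$ under $\xi\mapsto\sigma$ is the polytope $\Delta=\{L_\gamma\geq0,\ \gamma\in\Gamma_0\}$, and $L_\eta>0$ on $\Delta$ for $\eta\in\Gamma_1$. At most $\ell$ of the $L_\gamma$ vanish at any point, and any $\ell$ of the $dL_\gamma$ are independent. For $B\subset\Gamma$ with $|B|=\ell+1$, Lagrange interpolation of $p$ and $q$ gives
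\begin{equation}\label{weights}
\sum_{\gamma\in B}w_{B,\gamma}L_\gamma=\frac1\lambda,\qquad\sum_{\gamma\in B}w_{B,\gamma}=1,\qquad\text{where}\quad w_{B,\gamma}=\frac{q(\gamma)}{\prod_{\gamma'\in B\setminus\{\gamma\}}(\gamma-\gamma')} .
\end{equation}

For the rest of this section, $M$ is a K\"ahler--Ricci soliton with a Hamiltonian $2$--form of order $\ell\geq1$. The global classification in \cite{H2FII} is stated for manifolds, so we argue directly.

\begin{proposition}\label{propDatum}
There is a datum such that \eqref{ODE} and \eqref{Fj} hold on $M^0$ and $h+a\sigma_1$ is constant. Moreover $\sigma(M)=\Delta$, and $M^0$ is the preimage of the interior of $\Delta$.
\end{proposition}

\begin{proof}
The function $K_rh$ is pluriharmonic and vanishes at a maximum of $h$, so it is zero. Hence Proposition~\ref{propODE} applies. Since $M^0$ is connected, the number $a$, the polynomial $q$ and the entire functions $F_j$ are the same throughout $M^0$.

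Put $I_j=\xi_j(M^0)=(\alpha_j,\beta_j)$, and let $\tilde I_j$ be the component of $\{p_cF_j\neq0\}$ containing $I_j$. The image $\xi(M^0)$ lies in the convex set $U=\{\xi\in\prod\tilde I_j\mid\xi_1<\dots<\xi_\ell\}$. The fields $\grad\sigma_r$ are complete, and they preserve $M^0$ because they commute with the $K_s$. By \eqref{local} they project to fields which are defined on all of $U$ and form a frame there. The local flows of a frame act transitively on a connected set, so $\xi(M^0)=U$.

Clearly $\alpha_j\leq\alpha_{j+1}$ and $\beta_j\leq\beta_{j+1}$. Suppose that $s\in I_j\cap I_{j+1}$. Take the first $j$ coordinates of a point of $U$ with $\xi_j=s$, and the remaining ones of a point with $\xi_{j+1}=s+\varepsilon$. This gives points of $U$ at which $|d\xi_j|^2=\Theta_j(s)/D_j$ tends to infinity as $\varepsilon\to0^+$. But $\sum|d\xi_j|^2=|d\sigma_1|^2$ is bounded on $M$. Thus $\beta_j\leq\alpha_{j+1}$, and consequently $U=\prod I_j$ and $\tilde I_j=I_j$.

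So $p_cF_j$ vanishes at both ends of $I_j$. Boundedness of $|d\xi_j|$ gives $|F_j|\leq C|p_c|$ on $I_j$, so $F_j$ itself vanishes there. Integrating \eqref{ODE} gives \eqref{integrals} and \eqref{Fj}. Finally, $\sigma(M)=\Delta$ by density. By continuity, the Gram matrix of the $K_r$ is given by \eqref{local} at every point over the interior of $\Delta$, so it is nondegenerate there.
\end{proof}

Put $\hat g_\eta=\lambda q(\eta)g_\eta$, so that $p(\eta)g_\eta=L_\eta\hat g_\eta$. The metric $\hat g_\eta$ is positive definite, and its K\"ahler form $\hat\omega_\eta$ equals its Ricci form by \eqref{ODE}. Put $V_\gamma=J\grad L_\gamma$.

\begin{lemma}\label{lemEnd}
Let $\gamma\in\Gamma_0$. The flow of $V_\gamma$ at time $2\pi(d_\gamma+1)$ is the identity. If $d_\gamma>0$, then $\hat g_\gamma$ has constant holomorphic sectional curvature $2/(d_\gamma+1)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an endpoint of $I_j$ and write $L=L_\gamma$. Let $\xi_j\to\gamma$, while each other $\xi_k$ stays in a compact subset of $I_k$. By \eqref{Theta},
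\begin{equation}\label{limit}
\frac{|dL|^2}L=L\sum_k\frac{\Theta(\xi_k)}{D_k(\gamma-\xi_k)^2}\longrightarrow-\frac{\Theta'(\gamma)}{\lambda q(\gamma)}=\frac2{d_\gamma+1}.
\end{equation}
Take a point of $M$ with $\xi_j=\gamma$ and $\xi_k\in I_k$ for $k\neq j$, and work in a chart around it. There $L$ attains its minimum $0$, and nearby points with $L>0$ belong to $M^0$. Apply \eqref{limit} along geodesics tangent to eigenvectors of $\nabla^2L$. It shows that each nonzero eigenvalue equals $1/(d_\gamma+1)$. So the flow of $V_\gamma$ at time $2\pi(d_\gamma+1)$ is an isometry fixing this point and its tangent space. It is therefore the identity.

Next let $X$ be a unit vector in the $\gamma$--eigenspace of $\phi$ at a point of $M^0$. Let $\kappa$ and $\hat\kappa$ be its holomorphic sectional curvatures for $g$ and $\hat g_\gamma$. On this eigenspace, the level set of $\sigma$ has second fundamental form $-g\otimes\grad L/(2L)$. For the submersion of the level set onto $S$, the vertical part of $[X,JX]$ is $-V_\gamma/L$. The formulae of Gauss and O'Neill give
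\[
\kappa=\frac{\hat\kappa}L-\Bigl(\frac14+\frac34\Bigr)\frac{|dL|^2}{L^2}.
\]
The flows of the $\grad\sigma_r$ let us send $\xi_j$ to $\gamma$ without changing $\hat\kappa$ or the other $\xi_k$. Since $\kappa$ is bounded on $M$, \eqref{limit} gives $\hat\kappa=2/(d_\gamma+1)$.
\end{proof}

\section{Rationality and the classification of orbifolds}\label{sectRat}

\subsection{Rational data}
We call a datum \emph{rational} if all the numbers $w_{B,\gamma}$ in \eqref{weights} are rational. This property is invariant under affine changes of $t$.

\begin{proposition}\label{propRat}
The datum of a K\"ahler--Ricci soliton is rational. For each $\eta\in\Gamma_1$, the metric $\hat g_\eta$ is locally isometric to a compact K\"ahler--Einstein orbifold $S_\eta$.
\end{proposition}

\begin{proof}
The $V_\gamma$ with $\gamma\in\Gamma_0$ span $\kt=\operatorname{span}(K_1,\dots,K_\ell)$. By Lemma~\ref{lemEnd}, $\kt$ generates an $\ell$--torus $T=\kt/2\pi\Lambda$, and these $V_\gamma$ lie in $\Lambda_\bQ=\Lambda\otimes\bQ$.

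Let $N$ be a component of a level set of $\sigma$ in $M^0$. It is compact and $T$ acts locally freely on it. The compact orbifold $S=N/T$ carries the K\"ahler--Einstein metric $\sum\hat g_\eta$, for which the eigenspaces of $\phi$ give a parallel splitting of $TS$. The universal cover of $S$ is compact by Myers' theorem, and it splits accordingly by the orbifold de Rham theorem \cite[\S2]{KL}. This gives the $S_\eta$.

The class $[\hat\omega_\eta/2\pi]$ is the first Chern class of the corresponding subbundle of $TS$, so it is rational. These classes are linearly independent over $\bR$, because the forms are parallel and independent. The form $\theta=\sum\theta_r\otimes K_r$ is a connection on the $T$--orbibundle $N\to S$, and \eqref{local} gives
\[
d\theta=\sum_\eta\hat\omega_\eta\otimes V_\eta .
\]
Since $[d\theta/2\pi]\in H^2(S,\bQ)\otimes\Lambda_\bQ$, we get $V_\eta\in\Lambda_\bQ$ for every root $\eta$ of $p_c$.

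Thus $V_\gamma\in\Lambda_\bQ$ for all $\gamma\in\Gamma$. By \eqref{weights}, $\sum_{\gamma\in B}w_{B,\gamma}V_\gamma=0$ is the unique linear relation among these $\ell+1$ vectors whose coefficients sum to $1$. Its coefficients are therefore rational.
\end{proof}

The converse is an orbifold version of the generalized Calabi construction of \cite{H2FII}. The smoothness argument follows \cite[Lemma~2]{H2FII}.

\begin{proposition}\label{propModel}
Take a rational datum. For each $\eta\in\Gamma_1$, take a compact connected K\"ahler orbifold $(S_\eta,\hat g_\eta)$ of dimension $d_\eta$ with $\Ric=\hat g_\eta$. For $\gamma\in\Gamma_0$, let $\hat g_\gamma$ be the Fubini--Study metric of $\bcp^{d_\gamma}$ with the same normalization. Then the metric \eqref{local}, with $F_j$ given by \eqref{Fj} and $g_\gamma=\hat g_\gamma/(\lambda q(\gamma))$, is the restriction to a dense open set of a compact K\"ahler--Ricci soliton with a Hamiltonian $2$--form of order $\ell$. This orbifold fibres over $\prod_{\eta\in\Gamma_1}S_\eta$. We call it a \emph{model}.
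\end{proposition}

\begin{proof}
For each $\gamma\in\Gamma$ consider a K\"ahler cone $C_\gamma$ with metric and K\"ahler form
\[
s_\gamma\hat g_\gamma+\frac{d_\gamma+1}{2s_\gamma}ds_\gamma^2+\frac{2s_\gamma}{d_\gamma+1}\vartheta_\gamma^2,\qquad d(s_\gamma\vartheta_\gamma),\qquad\text{where }d\vartheta_\gamma=\hat\omega_\gamma .
\]
For $\gamma\in\Gamma_0$ we take flat $\bC^{d_\gamma+1}$, with $2(d_\gamma+1)s_\gamma=|z|^2$. For $\gamma\in\Gamma_1$ we take the canonical orbibundle of $S_\gamma$ without its zero section. Each $s_\gamma$ generates a circle action with period in $2\pi\bQ$.

The subspace $\kt_0=\{c\in\bR^\Gamma\mid\sum c_\gamma dL_\gamma=0\}$ is spanned by the rational vectors $w_B$. So it generates a torus acting on $\prod C_\gamma$. The set where $s_\gamma=L_\gamma(\sigma)$ for all $\gamma$, for some $\sigma\in\Delta$, is a compact level set of its moment map. The action on this set is locally free, since the $L_\gamma$ which vanish at a point have independent differentials. Let $(M,g_0,J_0,\omega)$ be the K\"ahler quotient. Over the interior of $\Delta$, the form $\omega$ is as in \eqref{local} with $\theta_r=\sum_\gamma(\del L_\gamma/\del\sigma_r)\vartheta_\gamma$, and
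\[
g_0=\sum_\gamma L_\gamma\hat g_\gamma+\langle d\sigma,\bfG_0,d\sigma\rangle+\langle\theta,\bfH_0,\theta\rangle,\qquad
\bfG_0=\sum_{\gamma\in\Gamma}\frac{(d_\gamma+1)\,dL_\gamma^2}{2L_\gamma}.
\]
The matrix $\bfH_0=\bfG_0^{-1}=(g_0(d\sigma_r,d\sigma_s))$ is smooth on $M$.

The metric $g$ of \eqref{local} is obtained by replacing $\bfG_0$ with $\bfG=\sum_jD_j\,d\xi_j^2/\Theta(\xi_j)$ and $\bfH_0$ with $\bfH=\bfG^{-1}$. Write $dp(z)=\sum(-1)^rz^{\ell-r}d\sigma_r$. For a contour closely surrounding $\bigcup\bar I_j$, the residue theorem and \eqref{Theta} give
\[
\bfG=\sum_{\gamma\in\Gamma_0}\frac{(d_\gamma+1)\,dL_\gamma^2}{2L_\gamma}+\frac1{2\pi\sqrt{-1}}\oint\frac{(dp(z))^2}{p(z)\Theta(z)}\,dz .
\]
Hence $Z=\bfG-\bfG_0$ is smooth on $\Delta$. By \eqref{Theta} and the Cauchy--Binet formula, there are constants $c,C>0$ with
\[
\det\bfG=\prod_j|\Theta(\xi_j)|^{-1}\geq c\prod_{\gamma\in\Gamma_0}L_\gamma^{-1},\qquad\det\bfG_0\leq C\prod_{\gamma\in\Gamma_0}L_\gamma^{-1}.
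\]
So the smooth matrix $\bfH_0\bfG=\mathrm{Id}+\bfH_0Z$ has a smooth inverse $\bfH\bfG_0$ on $M$. Therefore
\[
g-g_0=\langle d\sigma,Z,d\sigma\rangle-\langle J_0d\sigma,Z\bfH\bfG_0,J_0d\sigma\rangle
\]
is smooth on $M$. The tensor $g$ is nondegenerate because it is compatible with $\omega$. It is a soliton by Proposition~\ref{propODE}, and its Hamiltonian $2$--form extends by Remark~\ref{remExt}.
\end{proof}

\begin{proposition}\label{propCover}
A K\"ahler--Ricci soliton $M$ with a Hamiltonian $2$--form of order $\ell\geq1$ has a finite K\"ahler covering in common with a model $M'$ of its datum.
\end{proposition}

\begin{proof}
By Propositions~\ref{propDatum} and~\ref{propRat} and Lemma~\ref{lemEnd}, there is a model $M'$ and a holomorphic isometry between open subsets of $M$ and $M'$. Solitons are real analytic, and we use the classical continuation argument \cite[VI.6]{KN}.

By compactness there is $\varepsilon>0$ such that every point of $M$ or $M'$ lifts to the centre of a normal $\varepsilon$--ball in some chart. By analyticity, any germ of isometry between charts extends to these balls through the exponential maps. Let $\mathcal Z$ be the space of all such germs, modulo changes of charts. Over a small chart $\tilde U$ of $M$, each germ extends uniquely to a local isometry $\tilde U\to M'$. So the pull-back of $\mathcal Z$ to $\tilde U$ is a disjoint union of copies of $\tilde U$, and $\mathcal Z\to M$ is an orbifold covering. By symmetry, so is $\mathcal Z\to M'$.

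On the component of the initial germ, the two parallel complex structures agree. This component is compact by Myers' argument, since it is complete and satisfies $\Ric-\nabla^2h=\lambda g$ with $dh$ bounded.
\end{proof}

\begin{lemma}\label{lemQ}
If a rational datum has $|\Gamma|\geq\ell+2$, then $\Gamma\subset\bQ$ after an affine change of $t$. If $\Gamma\subset\bQ$, a datum is rational if and only if $q\in\bQ[t]$.
\end{lemma}

\begin{proof}
Given distinct $\gamma,\gamma',\gamma''\in\Gamma$, choose $B$ containing $\gamma$ and $\gamma'$ but not $\gamma''$. Let $B'$ be obtained by replacing $\gamma'$ with $\gamma''$. Then $(\gamma-\gamma'')/(\gamma-\gamma')=w_{B,\gamma}/w_{B',\gamma}$ is rational, which proves the first claim. The second follows from \eqref{weights} and interpolation.
\end{proof}

\subsection{A transcendence argument}
When $\Gamma$ and $q$ are rational, \eqref{integrals} imposes $\ell$ conditions on the single real number $a$. The idea of eliminating the exponentials between two of them and applying the Hermite--Lindemann theorem comes from \cite[\S5.3]{LTF}, where $n=2$. In general one must rule out an identity between rational functions, which we do by expanding it to order $2n+1$.

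\begin{proposition}\label{propTrans}
Consider a datum with $\ell\geq2$, $a\neq0$, $\Gamma\subset\bQ$ and $q\in\bQ[t]$. Then $a$ is algebraic, and $F_1,\dots,F_\ell$ are equal to one polynomial of degree $n$.
\end{proposition}

\begin{proof}
After a rational dilation, the lengths $\delta_j=\beta_j-\alpha_j$ are integers. Let $f=p_cq\in\bQ[t]$, a monic polynomial of degree $n$, and put
\[
Q_x(z)=\sum_{i=0}^nf^{(i)}(x)z^{n-i}.
\]
Then $Q_x(0)=n!$ and $\del_x\bigl(e^{-zx}Q_x(z)\bigr)=-z^{n+1}e^{-zx}f(x)$. So for all $x,y$,
\begin{equation}\label{parts}
e^{-zx}Q_x(z)-e^{-zy}Q_y(z)=z^{n+1}\int_x^ye^{-zt}f(t)\,dt .
\end{equation}
In particular, \eqref{integrals} becomes
\begin{equation}\label{expQ}
Q_{\beta_j}(a)=e^{a\delta_j}Q_{\alpha_j}(a),\qquad j=1,\dots,\ell .
\end{equation}

Suppose that $a$ is transcendental. The rational functions $R_j=Q_{\beta_j}/Q_{\alpha_j}\in\bQ(z)$ are then defined at $a$, and $R_1(a)^{\delta_2}=R_2(a)^{\delta_1}$ by \eqref{expQ}. Hence
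\begin{equation}\label{identity}
R_1^{\delta_2}=R_2^{\delta_1}\quad\text{in }\bQ(z).
\end{equation}

\emph{Case $n\geq3$.} Put $u(z)=e^{-z\alpha_1}Q_{\alpha_1}(z)$, so that $u(0)=n!$. By \eqref{parts}, $e^{-z\alpha_j}Q_{\alpha_j}(z)=u(z)+O(z^{n+1})$ for every $j$. A second use of \eqref{parts} gives, near $z=0$,
\[
\frac1{\delta_j}\log R_j(z)=z-\frac{z^{n+1}}{u(z)}\cdot\frac1{\delta_j}\int_{I_j}e^{-zt}f(t)\,dt+O(z^{2n+2}).
\]
By \eqref{identity}, the averages of $e^{-zt}f$ over $I_1$ and $I_2$ thus agree up to $O(z^{n+1})$. In other words,
\begin{equation}\label{averages}
\frac1{\delta_1}\int_{I_1}f\nu\,dt=\frac1{\delta_2}\int_{I_2}f\nu\,dt\qquad\text{for every polynomial $\nu$ of degree at most }n .
\end{equation}
The only zero of $f$ in $I_j$ is the simple zero $\zeta_j$. Hence, for one of the two polynomials
\[
\nu=(t-\zeta_1)(t-\zeta_2),\qquad\nu=(t-\zeta_1)(t-\zeta_2)(t-\beta_1),
\]
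the product $f\nu$ is nonnegative on one of $I_1,I_2$ and nonpositive on the other. This contradicts \eqref{averages}.

\emph{Case $n=2$.} Here $f=q$ and $Q_x(z)=q(x)z^2+q'(x)z+2$. Since $q(\beta_1)<0$, the polynomial $Q_{\beta_1}$ has a root $z_0>0$, which is algebraic. Since $q(\beta_2)$ and $q'(\beta_2)$ are positive, $Q_{\beta_2}(z_0)>0$. Clearing denominators in \eqref{identity} gives $Q_{\alpha_1}(z_0)=0$. By \eqref{parts}, $z_0$ is then a zero of the strictly monotone function $z\mapsto\int_{I_1}e^{-z(t-\zeta_1)}q(t)\,dt$. So is $a$. Hence $a=z_0$, again a contradiction.

Thus $a$ is algebraic, and $e^{a\delta_j}$ is transcendental by the Hermite--Lindemann theorem. Now \eqref{expQ} forces $Q_{\alpha_j}(a)=Q_{\beta_j}(a)=0$ for all $j$. The polynomial $P(t)=2\lambda a^{-n-1}Q_t(a)$ has degree $n$, solves $P'-aP=-2\lambda f$, and vanishes at each $\alpha_j$. Therefore $F_j=P$.
\end{proof}

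\subsection{The classification}

\begin{lemma}\label{lemCount}
If the functions $F_j$ of a datum are equal to one polynomial $P$ of degree $n$, then $\Gamma_1\neq\emptyset$. In particular $\ell<n$ and $|\Gamma|\geq\ell+2$.
\end{lemma}

\begin{proof}
The polynomial $P$ vanishes to order $d_\gamma+1$ at each point of $\Gamma_0$, and $|\Gamma_0|\geq\ell+1$. Hence $\ell+1+\sum_{\Gamma_0}d_\gamma\leq n=\ell+\sum_\Gamma d_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoConverse}]
The datum of $M$ is rational and has $a\neq0$. If $|\Gamma|\geq\ell+2$, then $M$ is of polynomial type by Lemma~\ref{lemQ} and Proposition~\ref{propTrans}.

Suppose that $|\Gamma|=\ell+1$, and rescale $\phi$ so that $a=1$. Then $\Gamma=\Gamma_0$, the intervals are adjacent, and all the $F_j$ equal one function $F$. Put $\Pi=\prod_{\gamma\in\Gamma_0}(t-\gamma)$. The model is the quotient of $\prod\bC^{d_\gamma+1}=\bC^{n+1}$ by a circle. Its weight on $\bC^{d_\gamma+1}$ is proportional to the positive number
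\[
\frac{w_{\Gamma,\gamma}}{d_\gamma+1}=-\frac{\Theta'(\gamma)}{2\lambda\Pi'(\gamma)} .
\]
Let $b\in\bR^{n+1}$ list each $\gamma$ with multiplicity $d_\gamma+1$. By \eqref{ODE}, $F$ is the sum of a polynomial of degree $n$ and a multiple of $e^t$. It vanishes at the $n+1$ nodes $b$, so $F=c(P_b-e^t)$ with $c\neq0$. By \eqref{remainder}, $\Theta=-c\,\Pi(t)E(b,t)$. The weights are thus proportional to the $\ell+1$ distinct numbers $E(b,\gamma)$. The model is a toric soliton on this weighted projective space, which is simply connected as an orbifold. By uniqueness of the soliton and Proposition~\ref{propCover}, we are in case (1).

In case (2), Lemma~\ref{lemCount} gives $\ell<n$ and some $\eta\in\Gamma_1$. Pull back $\hat\omega_\eta$ from $S_\eta$ to the compact universal cover of $M$. This gives a nonzero closed semipositive form with vanishing $n$th power. So the cover has second Betti number at least $2$, and the two cases are exclusive.

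For existence, let $2\leq\ell<n$. Choose rational numbers $\gamma_0<\dots<\gamma_\ell<\eta$ and integers $d_i\geq0$ with $\sum(d_i+1)=n$. Put
\[
W=\prod_i(t-\gamma_i)^{d_i+1},\qquad a=\frac{W'(\eta)}{W(\eta)}>0,\qquad p_c=(t-\eta)\prod_i(t-\gamma_i)^{d_i}.
\]
Then $W'-aW=-a\,p_cq$ with $q\in\bQ[t]$ monic of degree $\ell$, and \eqref{integrals} holds on the intervals $(\gamma_{j-1},\gamma_j)$. This is a rational datum with $F_j=2\lambda W/a$. Its model with $S_\eta=\bcp^1$ is a non-Einstein soliton of polynomial type.

Finally, suppose that $M$ is smooth. We argue as Wang \cite{W} does for weakly Bochner-flat metrics. By the classification of compact manifolds with a Hamiltonian $2$--form \cite[Theorem~5]{H2FII}, the intervals are adjacent and $\Theta'(\gamma)/\Pi'(\gamma)$ is independent of $\gamma\in\Gamma_0$. By \eqref{Theta}, $q$ is then proportional to $\sum_{\Gamma_0}(d_\gamma+1)\Pi(t)/(t-\gamma)$. So $p_cq$ is proportional to $RW'$, where now
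\[
W=\prod_{\gamma\in\Gamma_0}(t-\gamma)^{d_\gamma+1},\qquad R=\prod_{\eta\in\Gamma_1}(t-\eta)^{d_\eta}.
\]
Integrating \eqref{integrals} by parts gives $\int_{I_j}e^{-at}W(R'-aR)\,dt=0$. So $R'/R$ takes the value $a$ in both $I_1$ and $I_2$. But on $[\alpha_1,\beta_\ell]$ this function is either strictly decreasing or identically zero. This contradicts $a\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propPoly}]
Consider a non-Einstein soliton of polynomial type. By Proposition~\ref{propRat} and Lemmas~\ref{lemCount} and~\ref{lemQ}, its datum has the stated form after an affine change of $t$, and Proposition~\ref{propCover} applies. Conversely, the stated conditions give \eqref{integrals} and $F_j=P$. The resulting datum is rational by Lemma~\ref{lemQ}, so Proposition~\ref{propModel} applies.
\end{proof}

\section{K\"ahler--Ricci solitons on weighted projective spaces}\label{sectWPS}

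Instead of solving the $n$ conditions \eqref{integrals} for given weights, we take the endpoints $b_i$ as parameters and choose $F$ to vanish at them. The weights then turn out to be the gradient of a convex function of $b$.

\subsection{The soliton vector}

\begin{lemma}\label{lemb}
The map $b\mapsto k=\frac12\nabla E(b)$ is a bijection from $\bR^{n+1}$ onto $\bR^{n+1}_{>0}$. We have $E(b)=2\sum k_i$, and $b_i<b_j$ if and only if $k_i<k_j$.
\end{lemma}

\begin{proof}
Given $k\in\bR^{n+1}_{>0}$, put $\lambda=\sum k_i$. The point $k/\lambda$ is interior to $\Sigma_n$. So $b\mapsto\int_{\Sigma_n}e^{\langle b,x-k/\lambda\rangle}dx$ is a strictly convex proper function on $\kt$. Its unique critical point is characterized by $\nabla E(b)=E(b)k/\lambda$. Exactly one representative of this point in $\bR^{n+1}$ has $E(b)=2\lambda$. Since $\sum\del_iE=E$, this proves the first two claims. The last one holds because $2k_i=E(b,b_i)$ and $E(b,t)$ is strictly increasing in $t$.
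\end{proof}

\subsection{The metric}

\begin{proof}[Proof of Theorem~\ref{theoFormula}]
By Lemma~\ref{lemb}, we may let $b$ range over $\bR^{n+1}$ and define $k$ and $\lambda$ in terms of $b$. Put $\Pi_b=\prod(t-b_i)$, so that
\begin{equation}\label{partial}
\frac{p_x(t)}{\Pi_b(t)}=\sum_i\frac{x_i}{t-b_i}.
\end{equation}
If the $b_i$ are distinct and $x$ is interior, the roots of $p_x$ interlace the $b_i$. By continuity they always lie in $[\min b_i,\max b_i]$. Their sum is $\sigma_1=\sum b_i-\langle b,x\rangle$.

\emph{Boundary conditions.} The function
\[
E_{ij}=E(\xi,b_i,b_j)=\frac1{2\pi\sqrt{-1}}\oint\frac{e^z\,dz}{p_x(z)(z-b_i)(z-b_j)}
\]
is positive and real analytic in $(b,x)\in\bR^{n+1}\times\Sigma_n$. By \eqref{partial}, $\sum_jx_jE_{ij}=E(b,b_i)=2k_i$. So in the standard basis $e_i$ of $\bR^{n+1}$, formula \eqref{closed} reads
\[
\bfH(e_i,e_j)=2k_ix_i\delta_{ij}-x_ix_jE_{ij}.
\]
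The normals are $u_i=e_i/k_i$. Along $x_i=0$ we get $\bfH(u_i,\cdot)=0$ and $d\bfH(u_i,u_i)=2\,dx_i/k_i=2u_i$. By \eqref{closed}, $\bfH_x(v,v)\geq0$, with equality exactly when $v_i$ is constant on $\{i\mid x_i>0\}$. So the three conditions of Proposition~\ref{propBC} hold for every $b$.

\emph{Distinct weights.} Suppose that $b_0<\dots<b_n$. The map $x\mapsto p_x$ is affine, with inverse $x_i=p(b_i)/\Pi_b'(b_i)$. It identifies the interior of $\Sigma_n$ with the region $b_{j-1}<\xi_j<b_j$. By \eqref{remainder}, the function
\[
F(t)=P_b(t)-e^t=-\Pi_b(t)E(b,t)
\]
has the sign of $D_j$ on $(b_{j-1},b_j)$. So \eqref{local}, with $\ell=n$, $p_c=1$ and $F_j=F$, defines an orthotoric metric $g$ over the interior of $\Sigma_n$. The function $F'-F=P_b'-P_b$ is a polynomial of degree $n$ with leading coefficient $-E(b)=-2\lambda$. By Proposition~\ref{propODE} with $a=1$, the metric $g$ satisfies \eqref{KRS} with $h=\langle b,x\rangle$.

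We have $dx_i=x_i\sum_md\xi_m/(\xi_m-b_i)$. Write $F[\dots]$ for the divided differences of $F$. For $i\neq j$,
\[
g(dx_i,dx_j)=x_ix_j\sum_m\frac{F(\xi_m)}{D_m(\xi_m-b_i)(\xi_m-b_j)}=x_ix_jF[\xi,b_i,b_j]=-x_ix_jE_{ij}.
\]
The second equality uses $F(b_i)=F(b_j)=0$. The third holds because a divided difference with $n+2$ nodes annihilates $P_b$. The diagonal entries are determined by $\sum dx_i=0$. Hence $g$ is the toric metric defined by \eqref{closed}. Its Hamiltonian $2$--form corresponds to the $J$--linear endomorphism $A$ with $A\,d\xi_m=\xi_md\xi_m$, that is,
\begin{equation}\label{A}
A\,dx_i=b_i\,dx_i+x_i\,d\sigma_1 .
\end{equation}

\emph{Arbitrary weights.} For every $b$, formulae \eqref{closed} and \eqref{A} define an almost K\"ahler structure and a $J$--linear endomorphism over the interior of $\Sigma_n$. In action-angle coordinates they depend smoothly on $(b,x)$. When the $b_i$ are distinct, $J$ is integrable, \eqref{KRS} holds, $A$ is Hermitian with characteristic polynomial $p_x$, and the associated $2$--form satisfies \eqref{ham}. These are closed conditions on $b$, so they hold for all $b$. Integrability means that $\bfH^{-1}$ is a Hessian, and Proposition~\ref{propBC} completes the proof.
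\end{proof}

\subsection{The curvature}

\begin{proposition}\label{propCurv}
The metric \eqref{closed} has scalar curvature $E(\xi)$. Its curvature operator on real $(1,1)$--forms is bounded below by a positive constant. When the weights are distinct, the only nonzero curvature components in a unitary eigenframe of $\phi$ are
\[
R_{j\bar jk\bar k}=R_{k\bar jj\bar k}=\frac12\frac{\del^2E(\xi)}{\del\xi_j\del\xi_k}.
\]
\end{proposition}

\begin{proof}
Assume first that the weights are distinct, and write $s=\sigma_1$. In complex notation, \eqref{ham} reads $\nabla_l\phi_{j\bar k}=s_jg_{l\bar k}$. In a unitary eigenframe, the Ricci identity gives
\begin{equation}\label{ricciid}
(\xi_j-\xi_k)R_{l\bar mj\bar k}=s_{l\bar k}\delta_{jm}-s_{j\bar m}\delta_{lk}.
\end{equation}
Taking $j=k=m\neq l$ shows that $\nabla^2s$ is diagonal. Let $\mu_j$ be its eigenvalues. We have $ds=\sum d\xi_j$ and $|ds|^2=\sum F(\xi_j)/D_j=F[\xi]$. The identity $\nabla^2s(\grad s,\cdot)=\frac12d|ds|^2$ therefore gives
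\[
\mu_j=\tfrac12F[\xi,\xi_j]=\lambda-\tfrac12\del_jE(\xi).
\]
By \eqref{ricciid} and the curvature symmetries, the only nonzero components are $r_{jk}=R_{j\bar jk\bar k}=R_{k\bar jj\bar k}$. For $j\neq k$, \eqref{idE} gives
\[
r_{jk}=-\frac{\mu_j-\mu_k}{\xi_j-\xi_k}=\tfrac12\del_j\del_kE(\xi).
\]
By \eqref{KRS}, the Ricci eigenvalues are $\sum_kr_{jk}=\lambda-\mu_j=\frac12\del_jE(\xi)$. Since $\sum_k\del_kE=E$, it follows that $r_{jj}=\frac12\del_j^2E(\xi)$ and that the scalar curvature is $E(\xi)$.

On a Hermitian matrix $\psi$, the curvature operator is the quadratic form
\[
\sum_{j,k}r_{jk}\psi_{j\bar j}\psi_{k\bar k}+\sum_{j\neq k}r_{jk}|\psi_{j\bar k}|^2 .
\]
The Hessian of $E$ is positive definite with positive entries. So this form is at least $\varepsilon|\psi|^2$, with $\varepsilon>0$ uniform for $b$ in a compact set. This bound and the formula for the scalar curvature extend to all $b$ by continuity.
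\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoWPS}]
By Theorem~\ref{theoFormula} and uniqueness, the soliton is \eqref{closed} up to scale. Its Hamiltonian $2$--form extends to the whole orbifold by Remark~\ref{remExt}. By Lemma~\ref{lemb}, the $b_i$ take exactly $\ell+1$ values $\gamma_0,\dots,\gamma_\ell$, say with multiplicities $d_r+1$. With $y_r=\sum_{b_i=\gamma_r}x_i$ we have
\[
p_x(t)=\prod_r(t-\gamma_r)^{d_r}\cdot\sum_ry_r\prod_{s\neq r}(t-\gamma_s).
\]
The $\ell$ roots of the second factor range independently over the intervals between the $\gamma_r$, so the order is $\ell$. The curvature statement follows from Proposition~\ref{propCurv}.
\end{proof}

\begin{corollary}
If the weights take at least three values, the Killing field $J\grad h$ of the soliton of $\bcp^n_{(k_0,\dots,k_n)}$ does not generate a circle action.
\end{corollary}

\begin{proof}
The datum has $\Gamma=\Gamma_0=\{b_0,\dots,b_n\}$. If the field generated a circle, the class of $b$ in $\kt$ would be proportional to a rational vector. Then $\Gamma\subset\bQ$ after an affine change of $t$. By Lemma~\ref{lemQ} and Proposition~\ref{propTrans}, the soliton would be of polynomial type, contrary to Lemma~\ref{lemCount}.
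\end{proof}

\section{Toric Sasaki--Ricci solitons on spheres}\label{sectSasaki}

Let $k\in\bR^{n+1}_{>0}$. View $S^{2n+1}$ as the ellipsoid $\sum k_i|z_i|^2=2$, with the contact form $\frac12\sum|z_i|^2d\arg z_i$. Its Reeb field rotates $z_i$ with speed $k_i$. The functions $x_i=k_i|z_i|^2/2$ identify its characteristic labelled polytope with $\Sigma_n$, labelled by $x_i/k_i$.

The compatible toric Sasakian structures with this Reeb field correspond to the symplectic potentials of this labelled simplex, whether or not it is rational. The transversal K\"ahler metric is the toric metric of the potential \cite{MSY,Ab2}. The structure is a Sasaki--Ricci soliton when that metric satisfies \eqref{KRS}; see \cite{FOW} and \cite[\S7]{LTF}.

\begin{proof}[Proof of Theorem~\ref{theoSphere}]
Theorem~\ref{theoFormula} holds for real weights, so \eqref{closed} defines a toric Sasaki--Ricci soliton with the given Reeb field. Up to automorphisms it is the only one, by uniqueness of solitons on labelled polytopes \cite{Do,Le}. Its Hamiltonian $2$--form is basic. It extends over the sphere by Remark~\ref{remExt}, applied on the local leaf spaces. The order is computed as in the proof of Theorem~\ref{theoWPS}.
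\end{proof}

\end{document}
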